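\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\E{{\mathcal E}}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Hp{{\mathbb H}}
\newcommand\one{{\bf 1}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\bra[1]{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Poisson statistics for beta ensembles on the real line whenever $\beta\to0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
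We consider beta ensembles of $N$ particles on the real line with a continuous potential of superlogarithmic growth. The local statistics in the bulk is shown to converge to a homogeneous Poisson point process whenever $\beta\to0$, however slowly. When $\beta N\to\infty$, this holds at almost every energy where the equilibrium density is positive, and at every energy where it is positive and continuous. We also determine, up to constant factors, the total variation distance between the local statistics and the Poisson process with the same mean. In a window containing about $L$ particles, this distance tends to zero if and only if $L\ll\min(\beta^{-1},N)$.

\medskip
\noindent{\bf Keywords:} beta ensembles; intermediate temperature; negative dependence; Poisson statistics

\medskip
\noindent{\bf AMS Subject Classification:} Primary 60F05; Secondary 60B20, 60G55, 31A15
\end{abstract}

\section{Introduction}
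Let $V\colon\R\to\R$ be a continuous function with
\begin{equation}\label{growth}
 \lim_{x\to\pm\infty}\frac{V(x)}{\log(1+x^2)}=\infty .
\end{equation}
With $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$, consider the beta ensembles
\begin{equation}\label{VbE}
 (\lambda_1,\dots,\lambda_N)\propto|\Delta(\lambda)|^\beta e^{-t_N\sum_{i=1}^NV(\lambda_i)},
\end{equation}
where the inverse temperature $\beta=\beta_N>0$ tends to zero. The factor $t_N$ is chosen so that the particles live on a scale of order one. There are two regimes, of high and of intermediate temperature:
\begin{itemize}
 \item[(H)] $\beta N\to2c\in[0,\infty)$, with $t_N=1$;
 \item[(I)] $\beta N\to\infty$ and $\beta\to0$, with $t_N=\beta N/2$.
\end{itemize}
Up to taking subsequences, they cover all sequences $\beta\to0$. We write $\rho_N$ for the continuous density of $\lambda_1$. Our object is the local statistics at a reference energy $E\in\R$,
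\[
 \xi_N(E)=\sum_{i=1}^N\delta_{N(\lambda_i-E)}.
\]

In the regime (H), the Poisson limit was found for Gaussian beta ensembles in \cite{BP,NT18}. Nakano and Trinh then treated general potentials.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3]{NT}}]\label{thm:known}
In the regime {\rm(H)}, the following hold.
\begin{itemize}
 \item[\rm(i)] With $\kappa=\sup_N\beta N$, there is a constant $C$ such that $\rho_N(x)\le C(1+x^2)^{\kappa/2}e^{-V(x)}$.
 \item[\rm(ii)] If $c>0$, then $\rho_N$ converges pointwise to a continuous probability density $\rho_c$ satisfying $\rho_c(x)\propto e^{-V(x)+2c\int\log|x-y|\rho_c(y)dy}$. For each $E$, the weak limit of $\xi_N(E)$ is the Poisson process with density $\rho_c(E)>0$.
\end{itemize}
\end{theorem}

Lambert \cite{Lambert} extended this result to other interactions, to the edge, and to $c=0$, where $\rho_0\propto e^{-V}$.

In the regime (I), the empirical distribution converges (see \cite{GZ}) to the equilibrium measure $\mu_V$, the unique probability measure minimizing
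\[
 \E(\mu)=\int Vd\mu-\iint\log|x-y|\,d\mu(x)d\mu(y).
\]
Let $\rho_V(E)=\lim_{s\to0}\mu_V([E-s,E+s])/(2s)$, which exists for almost every $E$. Less is known about the local behavior. For fixed $\beta$, the bulk limit of Gaussian beta ensembles is the $\mathrm{Sine}_\beta$ process \cite{VV}, and this process becomes Poisson as $\beta\to0$ \cite{AD}; see \cite{KS} for related results on the circle. Benaych-Georges and P\'ech\'e \cite{BP} gave a formal derivation of the Poisson limit in the Gaussian case for $1/N\ll\beta\ll1/\log N$. Lambert \cite[Section 1.3]{Lambert} predicted that it holds for any confining potential as soon as $\beta\to0$. For the planar Coulomb gas, Padilla-Garza, Peilen and Thoma \cite{PPT} proved it when $\beta\sqrt N\log N\to0$. On the line, Dworaczek Guera, Lambert and Peilen \cite{DLP} obtained local laws and a mesoscopic central limit theorem, with a transition at the scale $1/(\beta N)$. That theorem concerns analytic one-cut regular potentials and $N^{-1+\kappa}\ll\beta\ll(\log N)^{-1-\kappa}$.

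We prove Lambert's prediction in the bulk, with no assumption on $V$ beyond those of Theorem~\ref{thm:known}, and we find the exact order of the error. Let $d_N(L)$ be the total variation distance between the restriction of $\xi_N(E)$ to $[-L,L]$ and the Poisson process on $[-L,L]$ with the same mean measure $\rho_N(E+x/N)dx$. Put
\[
 L_*=(\beta+1/N)^{-1}.
\]

\begin{theorem}\label{main-result}
Let $V$ be continuous and satisfy \eqref{growth}. There is a set $\mathcal B_V\subset\{\rho_V>0\}$, depending only on $V$, which contains
\begin{itemize}
 \item almost every point of $\{\rho_V>0\}$, and
 \item every point $E$ near which $\mu_V$ has a density that is continuous and positive at $E$,
\end{itemize}
and for which the following hold. In the regime {\rm(I)}, let $E\in\mathcal B_V$ and $\varrho=\rho_V(E)$. In the regime {\rm(H)}, let $E\in\R$ and $\varrho=\rho_c(E)$.
\begin{itemize}
 \item[\rm(i)] We have $\rho_N(E)\to\varrho$, and $\rho_N(E+\cdot/N)\to\varrho$ in $L^2_{\rm loc}(\R)$.
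 \item[\rm(ii)] The process $\xi_N(E)$ converges to the homogeneous Poisson process with density $\varrho$, in total variation on every bounded interval.
 \item[\rm(iii)] There is a constant $C$ such that for all large $N$ and all $1\le L\le L_*/2$,
 \[
  \frac1C\Big(\frac LN+\beta L\log\frac{L_*}L\Big)\le d_N(L)\le C\Big(\frac LN+\beta L\log\frac{L_*}L\Big).
 \]
 Consequently, for $L_N\ge1$, we have $d_N(L_N)\to0$ if and only if $L_N/L_*\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\beta\to0$ cannot be removed, by \cite{VV}. If $V$ is real analytic, then $\mu_V$ has a continuous density \cite{DKM}, so every $E$ with $\rho_V(E)>0$ is covered, whatever the number of cuts. For a fixed window, $d_N(L)$ is of order $\beta\log(1/\beta)$ in the regime (I), and of order $(\log N)/N$ in the setting of Theorem~\ref{thm:known}(ii).
\end{remark}

Section 2 contains correlation inequalities that hold for every potential. They are combined with potential theory in Section 3 to identify the limit of $\rho_N$, and with a martingale argument in Section 4 to obtain the Poisson statistics.

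\section{Correlation inequalities}
\subsection{Ensembles with a general weight}
From now on $0<\beta\le2$. A \emph{weight} is a nonzero finite measure $w$ on $\C$ that has no atoms and has finite moments of all orders. The ensemble with $N\ge1$ particles and weight $w$ is the probability measure $Z^{-1}|\Delta(\lambda)|^\beta w^{\otimes N}(d\lambda)$. Its correlation functions with respect to $w$ are
\begin{equation}\label{F}
 F(z_1,\dots,z_k)=\frac{N!}{(N-k)!\,Z}\int|\Delta(z_1,\dots,z_k,\lambda)|^\beta\,w^{\otimes(N-k)}(d\lambda),
\end{equation}
with $F=0$ for $k>N$. They are continuous on all of $\C^k$, and $F(z)>0$. Define the mean measure and a kernel by
\[
 \Lambda(dz)=F(z)w(dz),\qquad K(z,z')=1-\frac{F(z,z')}{F(z)F(z')}.
\]
Fixing one particle at $z\in\C$ leaves the ensemble with $N-1$ particles and weight $|z-\cdot|^\beta w$. We denote its expectation by $\Ex^z$. Its mean measure is $\Lambda^z=(1-K(z,\cdot))\Lambda$.

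We write $\bra{\nu,f}=\int fd\nu$. For any kernel $K$, we write $K[\nu,\nu']=\iint K\,d\nu\,d\nu'$ and $K[\nu]=K[\nu,\nu]$. All functions and measures are real.

\subsection{Negative dependence}
The following lemma is a continuous form of a known property of strongly log-concave, or Lorentzian, polynomials \cite{ALOV,BH}; see also \cite{Zhang} in connection with Gaussian beta ensembles. We claim no novelty for it. The proof is Oppenheim's trickle-down argument \cite{Opp}.

\begin{lemma}\label{lem:neg}
For $N\ge2$ and bounded $f$, we have $\Ex[f(\lambda_1)f(\lambda_2)]\le\Ex[f(\lambda_1)]^2$.
\end{lemma}
\begin{proof}
Let $N=2$, and choose $a\in\R$ such that $h=f-a$ satisfies $\bra{w,h}=0$. The kernel $e^{-t|z-z'|^\beta}$ is positive semi-definite for $t>0$. Differentiating at $t=0$ gives $\iint|z-z'|^\beta h(z)h(z')\,dw\,dw\le0$. Hence
\[
 \Ex[f(\lambda_1)f(\lambda_2)]\le2a\Ex[f(\lambda_1)]-a^2\le\Ex[f(\lambda_1)]^2.
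\]

For $N\ge3$ we use induction. Let $Tf(z)=\Ex[f(\lambda_1)\mid\lambda_N=z]$, a self-adjoint contraction on $L^2(\Lambda/N)$. Applying the induction hypothesis conditionally on $\lambda_N$ gives $T\le T^2$. Thus $T$ has no spectrum in $(0,1)$. If $Tf=f$, then $f(\lambda_1)=f(\lambda_2)$ almost surely. The law of $(\lambda_1,\lambda_2)$ is equivalent to $w\otimes w$, so such an $f$ is constant. Therefore $T\le0$ on the orthogonal complement of the constants, which is the claim.
\end{proof}

\begin{proposition}\label{prop:K}
For every weight and every $N\ge1$, the following hold.
\begin{itemize}
 \item[\rm(i)] The kernel $K-1/N$ is positive semi-definite on $\C$. In particular, $|K|\le1$ and $\Lambda^z\le2\Lambda$.
 \item[\rm(ii)] For $f\in L^2(\Lambda)$ and $z\in\C$,
 \[
  K[f\Lambda]\le\norm f_{L^2(\Lambda)}^2,\qquad|\bra{\Lambda^z-\Lambda,f}|\le\norm f_{L^2(\Lambda)},\qquad\bra{\Lambda,K(z,\cdot)^2}\le1.
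 \]
 \item[\rm(iii)] For measurable $f\ge-1$, we have $\Ex[\prod_i(1+f(\lambda_i))]\le e^{\bra{\Lambda,f}}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For $N=1$ we have $K=1$. For $N\ge2$, Lemma~\ref{lem:neg} says that $(K-1/N)[f\Lambda]\ge0$ for bounded $f$. By continuity, this proves the first claim when $\supp w=\C$. In general, add to $w$ a multiple of a planar Gaussian measure and let the multiple tend to zero; the kernels converge pointwise. The other claims follow from $K(z,z)=1$.

(ii) The variance of $\sum_if(\lambda_i)$ equals $\bra{\Lambda,f^2}-K[f\Lambda]$, which gives the first inequality. The second follows from $K[\delta_z,f\Lambda]^2\le K(z,z)K[f\Lambda]$. The third is the second with $f=K(z,\cdot)$.

(iii) By monotone convergence we may take $f$ bounded. Let $\psi(s)=\log\Ex[\prod_i(1+sf(\lambda_i))]$ for $0\le s<1$, and let $K_s,\Lambda_s$ belong to the weight $(1+sf)w$. Then $\psi''(s)=-K_s[\frac f{1+sf}\Lambda_s]\le0$. Hence $\psi(s)\le s\psi'(0)=s\bra{\Lambda,f}$, and we let $s\to1$.
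\end{proof}

\subsection{$\log$ functions}
Put $\ell_{z,z'}(t)=\log|z-t|-\log|z'-t|$. The next lemma is a version, at finite $N$, of the equation for $\rho_c$ in Theorem~\ref{thm:known}.

\begin{lemma}\label{lem:log}
If $\ell_{z,z'}\in L^2(\Lambda)$, then
\begin{equation}\label{jensen}
 \beta\bra{\Lambda^{z'},\ell_{z,z'}}\le\log\frac{F(z)}{F(z')}\le\beta\bra{\Lambda^{z},\ell_{z,z'}},
\end{equation}
and
\begin{equation}\label{mean-field}
 \Big|\log\frac{F(z)}{F(z')}-\beta\bra{\Lambda,\ell_{z,z'}}\Big|\le\beta\norm{\ell_{z,z'}}_{L^2(\Lambda)}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Jensen's inequality to $F(z)/F(z')=\Ex^{z'}[e^{\beta\sum_i\ell_{z,z'}(\lambda_i)}]$, and then exchange $z$ and $z'$. This gives \eqref{jensen}. Proposition~\ref{prop:K}(ii) then gives \eqref{mean-field}.
\end{proof}

\section{Equilibrium measures and the first marginal}
Until the last part of Section~\ref{sec:proof-i}, we work in the regime (I) and write $\theta=\beta N$. Thus $w=e^{-\theta V/2}dx$ and $\Lambda=N\rho_Ndx$, and every $\ell_{z,z'}$ belongs to $L^2(\Lambda)$.

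The plan is as follows. By \eqref{mean-field}, on the support of $\mu_V$, the function $\log\rho_N$ is close to $\theta$ times the logarithmic potential of $\rho_N-\mu_V$, plus a constant. The error is small at distances of order $1/\theta$ from $E$ and grows sublinearly beyond them. A maximum principle then shows that this potential stays bounded at the scale $1/\theta$. Its limits solve an equation whose only bounded solution is constant. Since $V$ is merely continuous, $\mu_V$ may be very irregular close to $E$, and the maximum principle needs a barrier that absorbs the irregular part. For comparison arguments of a related kind, concerning thermal equilibrium measures of Coulomb gases, see \cite{AS}.

We always write $z=x+iy$, and $\Hp$ is the open upper half-plane. Let
\[
 U^\nu(z)=\int\log|z-t|\,\nu(dt),\qquad P\nu(z)=\frac1\pi\int_\R\frac{y\,\nu(dt)}{|z-t|^2}.
\]
Densities are identified with measures. For $\nu$ on $\R$ we have $\partial_yU^\nu=\pi P\nu$ on $\Hp$. By Harnack's inequality we mean the bounds
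\[
 |\partial_yu|\le u/y,\qquad u(x'+iy)\le C\big(1+(x-x')^2/y^2\big)u(x+iy)
\]
for non-negative harmonic functions $u$ on $\Hp$. The first says that $yu$ increases and $u/y$ decreases with $y$.

We use two classical facts.
\begin{itemize}
 \item The measure $\mu_V$ has compact support and $U^{\mu_V}$ is continuous on $\C$. After adding a constant to $V$, the function $\zeta=V/2-U^{\mu_V}$ is non-negative on $\R$ and vanishes on $\supp\mu_V$ \cite[Theorems I.1.3 and I.4.8]{ST}.
 \item (Principle of domination.) Let $\sigma,\nu$ be compactly supported positive measures of the same finite mass, and let $\sigma$ have finite logarithmic energy. If $U^\sigma-U^\nu\ge a$ holds $\sigma$-almost everywhere, then it holds on all of $\C$ \cite[Theorem II.3.2]{ST}.
\end{itemize}

\subsection{Regular points}
\begin{definition}\label{def:regular}
A point $E$ is \emph{regular}, with density $\varrho>0$, if for every $\eps>0$ there are finite positive measures $\nu,\sigma$ with compact support in $\R$ such that
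\begin{itemize}
 \item[(a)] $\sigma\le\eps\,dx$, and $|\mu_V-\varrho\,dx|\le\nu$ on a neighborhood of $E$;
 \item[(b)] $U^\sigma-U^\nu$ attains its minimum over $\C$ at $E$.
\end{itemize}
The set of regular points is denoted by $\mathcal B_V$.
\end{definition}

We will see after \eqref{Pomega} that necessarily $\varrho=\rho_V(E)$. If $\mu_V$ has a density near $E$ that is continuous and positive at $E$, then $E$ is regular: take $\nu=\sigma=\eps\one_Qdx$ for a small interval $Q$ around $E$. For other points we use partial balayage \cite{GS}, in the form of a constrained energy problem as in \cite{DS}.

\begin{lemma}\label{lem:ae}
Almost every $E$ with $\rho_V(E)>0$ is regular.
\end{lemma}
\begin{proof}
Almost every $E$ is a Lebesgue point of $\mu_V$, meaning that $|\mu_V-\rho_V(E)dx|(Q)=o(|Q|)$ for shrinking intervals $Q$ centered at $E$. Fix $\eps>0$. Let $X$ be the set of Lebesgue points at which (a) and (b) cannot be satisfied with $\varrho=\rho_V(E)$ and with $2\eps$ in place of $\eps$. It suffices to show that $X$ is null. By the Lebesgue density theorem, this follows if $X$ has outer density zero at each $E_0\in X$.

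Let $Q$ be a small compact interval centered at $E_0$, and let $\nu$ be the restriction of $|\mu_V-\rho_V(E_0)dx|$ to $Q$. Its mass $n$ is $o(|Q|)$. If $n=0$, take $\sigma=0$ and $a=0$ below. Otherwise, minimize $-\bra{\sigma,U^\sigma}+2\bra{\sigma,U^\nu}$ over the densities $0\le\sigma\le\eps$ on $Q$ of mass $n$. This set is convex and weak-$*$ compact in $L^\infty(Q)$, and the functional is weak-$*$ continuous on it. So a minimizer $\sigma$ exists. Its first variation gives a constant $a$ such that
\[
 U^\sigma-U^\nu\ge a\ \text{ a.e.\ on }\{\sigma>0\},\qquad U^\sigma-U^\nu\le a\ \text{ a.e.\ on }Q\cap\{\sigma<\eps\}.
\]
By the principle of domination, $U^\sigma-U^\nu\ge a$ on $\C$. Hence the minimum is attained at every $E\in Q$ outside a set of measure at most $n/\eps$. Also $|\rho_V(E)-\rho_V(E_0)|\le\eps$ outside another subset of $Q$ of measure at most $n/\eps$. At each remaining interior point $E$ of $Q$, the pair $(\nu+\eps\one_Q,\sigma+\eps\one_Q)$ shows that $E\notin X$. Thus $X\cap Q$ has outer measure at most $2n/\eps=o(|Q|)$.
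\end{proof}

\subsection{Some global estimates}
The next fact is known (cf.~\cite{GZ}). We include a short proof under our assumptions.

\begin{lemma}\label{lem:weak}
The measures $\rho_Ndx$ converge weakly to $\mu_V$.
\end{lemma}
\begin{proof}
Let $\alpha\propto e^{-V}dx$ be a probability measure, and put
\[
 \mathcal L_N(x,x')=\frac{\theta-2}{\theta-\beta}\cdot\frac{V(x)+V(x')}2-\log|x-x'|.
\]
The ensemble is proportional to $e^{-\beta\sum_{i<j}\mathcal L_N(\lambda_i,\lambda_j)}\alpha^{\otimes N}$. Let $\nu$ be a bounded, compactly supported probability density, with relative entropy $H(\nu|\alpha)$. The Gibbs variational principle, tested with $\nu^{\otimes N}$, gives
\[
 \Ex[\mathcal L_N(\lambda_1,\lambda_2)]\le\mathcal L_N[\nu]+\frac{2H(\nu|\alpha)}{\theta-\beta}\to\E(\nu).
\]
Taking mollifications of $\mu_V$ for $\nu$, we get $\limsup\Ex[\mathcal L_N(\lambda_1,\lambda_2)]\le\E(\mu_V)$. Since $\mathcal L_N\ge(V(x)+V(x'))/4-C$ for large $N$, the sequence $\{\rho_N\}$ is tight. Suppose that $\rho_N\to\nu'$ along a subsequence. By Proposition~\ref{prop:K}, $|K[f\Lambda,g\Lambda]|\le N\norm f_\infty\norm g_\infty$, so the law of $(\lambda_1,\lambda_2)$ tends to $\nu'\otimes\nu'$. Lower semi-continuity yields $\E(\nu')\le\E(\mu_V)$, that is, $\nu'=\mu_V$.
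\end{proof}

Define $u_N(z)=\theta^{-1}\log(F(z)/N)-U^{\mu_V}(z)$. Then $\rho_N=e^{\theta(u_N-\zeta)}$ on $\R$.

\begin{lemma}\label{lem:macro}
We have $u_N\to0$ locally uniformly on $\Hp$.
\end{lemma}
\begin{proof}
By \eqref{mean-field} and Lemma~\ref{lem:weak}, $u_N-u_N(i)\to0$ locally uniformly on $\Hp$. For $y>0$ we have $\ell_{x+iy,x}\ge0$ on $\R$. Hence \eqref{jensen} and $0\le\Lambda^z\le2\Lambda$ give
\[
 -2\bra{\rho_N,\ell_{x+iy,x}}\le u_N(x)-u_N(x+iy)\le U^{\mu_V}(x+iy)-U^{\mu_V}(x).
\]
The left side has integral $-2\pi y$ in $x$, and the right side tends to zero locally uniformly as $y\to0$. So on compact subsets of $\R$, the function $u_N-u_N(i)$ is bounded above by $o(1)$ and tends to zero in $L^1$.

A fixed compact set carries at least half of the mass of $\rho_N\le e^{\theta u_N}$. This forces $\liminf u_N(i)\ge0$. On an interval where $\zeta<\eps$, the mass of $\rho_N$ is at most one, so Jensen's inequality gives $\limsup u_N(i)\le\eps$. Here $\eps>0$ is arbitrary.
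\end{proof}

\subsection{Estimates at the scale $1/\theta$}
Fix a regular point $E$. After the change of variable $x\mapsto\varrho(x-E)$, we may assume that $E=0$ and $\varrho=1$. In this subsection and the next, $C$ denotes absolute constants.

Let $q$, $q^z$ and $\mu$ be the images of $\beta\Lambda$, $\beta\Lambda^{z/\theta}$ and $\theta\mu_V$ under $x\mapsto\theta x$. Then $q(x)=\rho_N(x/\theta)$, and both $q$ and $\mu$ have mass $\theta$. Set
\[
 \Theta(z)=\theta u_N(z/\theta),\qquad\omega=|\mu-dx|,\qquad\bar\omega(x)=P\omega(x+i).
\]
Note that $|P\mu-1|\le P\omega$, and that
\begin{equation}\label{q-Theta}
 \log q\le\Theta\ \text{ on }\R,\qquad\log q=\Theta\ \text{ on }\supp\mu.
\end{equation}
We decompose
\[
 \Theta=\Phi+\chi,\qquad\Phi=U^q-U^\mu+\text{const},
\]
with a constant to be chosen later. In these variables, \eqref{mean-field} gives
\begin{equation}\label{chi}
 |\chi(z)-\chi(z')|\le\sqrt\beta\,\norm{\ell_{z,z'}}_{L^2(q)},\qquad|\nabla\chi(z)|^2\le\frac{\pi\beta\,Pq(z)}y\quad(z\in\Hp).
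\end{equation}
Let $k(t)=\frac12\log(1+t^{-2})$. Then $\int k=\pi$ and $k*\nu(x)=U^\nu(x+i)-U^\nu(x)$. By \eqref{jensen} and $q^z\le2q$, for real $x$,
\begin{equation}\label{down}
 -2k*q(x)\le\Theta(x)-\Theta(x+i)\le\pi+k*\omega(x)-k*q^x(x).
\end{equation}

The next lemma says that, up to an error controlled by $\bar\omega$, there is an excess of particles where $\Theta$ is large and a deficit where $\Theta$ is very negative.

\begin{lemma}\label{lem:unit}
There is an absolute constant $A\ge1$ such that the following hold for $\beta\le1/2$ and all $x\in\R$.
\begin{itemize}
 \item[\rm(i)] If $\Theta(x+i)\ge A$, then $P(q-\mu)(x+i)\ge\frac12-A\bar\omega(x)$.
 \item[\rm(ii)] With $T=\{t\in\R:\Theta(t+i)<-A-A\bar\omega(t)\}$, we have
 \[
  P(q\one_T-\mu)(x+i)\le-\tfrac12+A\bar\omega(x).
 \]
\end{itemize}
\end{lemma}
\begin{proof}
We show that each statement holds for all sufficiently large $A$.

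(i) The conclusion is immediate if $Pq(x+i)\ge2$ or $\bar\omega(x)\ge1/(4\pi)$. Suppose that neither holds. Then $\omega([x-1,x+1])\le1/2$. Since $\omega=dx$ off $\supp\mu$, the set $S$ of $s\in[0,1]$ with both $x+s$ and $x-s$ in $\supp\mu$ has measure at least $1/2$. On the segment $[x-1,x+1]+i$ we have $|\partial_x^2\Phi|\le\pi P(q+\mu)\le C$ and $|\nabla\chi|\le C$. Therefore
\[
 \Theta(x+s+i)+\Theta(x-s+i)\ge2A-C\qquad(0\le s\le1).
\]
Moreover $\int_{x-1}^{x+1}k*q\le CPq(x+i)\le C$. By \eqref{q-Theta} and \eqref{down}, the average of $\log q$ over $(x+S)\cup(x-S)$ is at least $A-C$. Jensen's inequality gives $q([x-1,x+1])\ge e^{A-C}$. For large $A$ this contradicts $Pq(x+i)<2$.

(ii) Let $B$ be the union of all open intervals $I$ of length at most $2$ with $q(I)<2\omega(I)$. Let $Q$ be a unit interval and $5Q$ the concentric interval of length $5$. Any compact subset of $B\cap Q$ is covered by finitely many such intervals $I\subset5Q$, with no point covered more than twice. Hence $q(B\cap Q)\le4\omega(5Q)$.

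Let $x\notin B$, and put $I_s=(x-s,x+s)$. For $s\le1$, Proposition~\ref{prop:K}(ii) gives
\[
 q^x(I_s)\ge q(I_s)-\sqrt{\beta q(I_s)}\ge\tfrac12q(I_s)-\tfrac12\beta\ge\omega(I_s)-\tfrac12.
\]
Now use the identity $k*\nu(x)=\int_0^\infty\nu(I_s)\frac{ds}{s(1+s^2)}$. With $\omega^*(x)=\sup_{s\le1}\omega(I_s)/s$, we obtain
\begin{align*}
 k*\omega(x)-k*q^x(x)&\le C\bar\omega(x)+\int_0^1\min\{\omega^*(x)s,\tfrac12\}\frac{ds}s\\
 &\le C\bar\omega(x)+1+\tfrac12\log(1+\omega^*(x)).
\end{align*}
For large $A$, it follows from \eqref{q-Theta} and \eqref{down} that $q\le Ce^{-A}(1+\omega^*)^{1/2}$ on $T\setminus B$. The weak type $(1,1)$ maximal inequality gives $\int_Q(1+\omega^*)^{1/2}\le C(1+\omega(5Q))$. Altogether,
\[
 q(T\cap Q)\le C\omega(5Q)+Ce^{-A}.
\]
Summing over unit intervals against the Poisson kernel, we get $P(q\one_T)(x+i)\le C\bar\omega(x)+Ce^{-A}$ for every $x$. Since $P\mu(x+i)\ge1-\bar\omega(x)$, the claim follows.
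\end{proof}

\subsection{A maximum principle}
Let $A_1=4(A+12\pi)$, and fix $0<\eps\le1/(8A_1+8)$. Take the two measures in Definition~\ref{def:regular}, rescale them in the same way as $\mu_V$, and call the results $\nu$ and $\sigma$. Then $\sigma\le\eps\,dx$, and $\omega\le\nu$ on $[-3R,3R]$, where $R=\delta\theta$ for some $\delta>0$ independent of $N$. The function
\[
 b=U^\sigma-U^\nu-(U^\sigma-U^\nu)(0)
\]
is non-negative. It is harmonic on $\Hp$, where $\partial_yb=\pi P(\sigma-\nu)\le\pi\eps$. Thus $b(iy)\le\pi\eps y$, and Harnack's inequality gives
\begin{equation}\label{b}
 b(z)\le C\eps|z|^2/y,\qquad P\nu(z)\le\eps+b(z)/(\pi y).
\end{equation}
Outside $[-3R,3R]$ we use $\omega\le\mu+dx$, and get
\begin{equation}\label{Pomega}
 P\omega(z)\le P\nu(z)+(\delta^{-2}+2\delta^{-1})\,y/\theta\qquad(|x|\le2R).
\end{equation}
In particular, $P\omega(iy)\le2\eps+O(y/\theta)$. As $\eps$ is arbitrary, $P|\mu_V-dx|(iy)\to0$ as $y\to0$. This shows that $\rho_V(0)=1$, that $D_0=\sup_{y>0}P\mu_V(iy)=\sup_{y>0}P\mu(iy)$ is finite, and that
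\begin{equation}\label{lebesgue}
 \sup_{0<y\le S}P\omega(iy)\to0\quad\text{as }N\to\infty,\text{ for every }S>0.
\end{equation}

Let $D>D_0+1$ be a constant, to be fixed below. Let $r=r(N)$ be the least number $r\ge1$ such that $Pq(iy)\le D$ for all $y\ge r$. By Lemma~\ref{lem:weak}, $r=o(\theta)$. We choose the constant in $\Phi$ so that $\chi(ir)=0$. Neither choice depends on $\eps$.

For $y\ge1$, put $s=|z|+r$ and join $ir$ to $z$ by the polygon through $is$ and $x+is$. On the first segment $Pq\le D$. On the other two, Harnack's inequality gives $y'Pq(x'+iy')\le CDs$. Integrating the gradient bound in \eqref{chi}, we find
\begin{equation}\label{chi-growth}
 |\chi(z)|\le C\sqrt{\beta Ds}\,(1+\log s)\le C\sqrt{\beta D}\,(|z|+r)^{3/4}\qquad(y\ge1).
\end{equation}

\begin{proposition}\label{prop:barrier}
For all large $N$, depending on $\eps$ and $D$,
\[
 |\Phi(z)|\le C(1+P\mu(z))+C\eps\,(r+|z|^2/y)\qquad(y\ge3,\ |z|\le R).
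\]
\end{proposition}
\begin{proof}
\emph{Step 1: the barrier.} Consider the harmonic function on $\Hp$
\[
 h(z)=A_1(1+b(z))+\eps r+3\eps\operatorname{Re}\,(-iz)^{3/4}.
\]
The last term is at least $\eps|z|^{3/4}$, because $3\cos(3\pi/8)>1$. Since $\beta\to0$, \eqref{chi-growth} gives, for large $N$,
\begin{equation}\label{h1}
 h(x+iy)\ge A_1(1+b(x+iy))+|\chi(x+i)|\qquad(y\ge1).
\end{equation}
By \eqref{Pomega}, for large $N$ and $|x|\le2R$,
\begin{equation}\label{h2}
 \tfrac1\pi\partial_yh(x+i)\le(A_1+1)\eps-A_1P\nu(x+i)\le\tfrac14-A\bar\omega(x).
\end{equation}

\emph{Step 2: two subsolutions.} Write $\hat z=x+i(1+|y|)$ for $z\in\C$. If $f$ is harmonic on $\Hp$, the distributional Laplacian of $z\mapsto f(\hat z)$ is the measure $2\partial_yf(x+i)dx$ on $\R$.

Let $q_1=q\one_{T^c}$, with the open set $T$ of Lemma~\ref{lem:unit}. Let $\tilde q$ be the planar measure obtained by spreading the mass of $q_1$ at each $t$ uniformly over the segment $[t-3i,t+3i]$. Its potential is continuous, and
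\begin{equation}\label{smear}
 U^{q_1}\big(x+i\max\{1,|y|-3\}\big)\le U^{\tilde q}(z)\le U^{q_1}\big(x+i(|y|+3)\big).
\end{equation}
Only the lower bound by $U^{q_1}(x+i)$ needs comment. It follows from Jensen's inequality for the increasing convex function $v\mapsto\log((x-t)^2+e^{2v})$, since $\frac16\int_{-3}^3\log|y-s|\,ds\ge\log3-1>0$.

Define two continuous functions on $\C$ by
\[
 G_1(z)=\Phi(\hat z)-h(\hat z),\qquad G_2(z)=U^{q_1}(\hat z)-U^{\tilde q}(z)-\Phi(\hat z)-h(\hat z).
\]
We claim that for $G=G_1$ and $G=G_2$,
\begin{equation}\label{sub}
 \nabla^2G\ge\tfrac\pi2\,dx|_\R\quad\text{on the open set }\{G>0\}\cap\{|z|<2R\},
\end{equation}
where $\nabla^2$ is the Laplacian. If $G_1(x)>0$ at a real point, then $\Theta(x+i)\ge A$ by \eqref{h1}. So the claim for $G_1$ follows from Lemma~\ref{lem:unit}(i) and \eqref{h2}.

Similarly, Lemma~\ref{lem:unit}(ii) and \eqref{h2} give $\nabla^2G_2\ge\frac\pi2dx|_\R-2\pi\tilde q$ in the disc. It remains to check that $G_2\le0$ at the points of $\supp\tilde q$ in the disc. At such a point $x\notin T$ and $|y|\le3$. By \eqref{smear} and Harnack's inequality,
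\begin{align*}
 G_2(z)&\le-\Phi(x+i)+U^\mu(x+4i)-U^\mu(x+i)-h(\hat z)\\
 &\le(A+12\pi)(1+\bar\omega(x))+|\chi(x+i)|-h(\hat z).
\end{align*}
By \eqref{b} and \eqref{Pomega}, $1+\bar\omega(x)\le2+b(x+i)\le4(1+b(\hat z))$. Hence $G_2(z)\le0$ by \eqref{h1}, and \eqref{sub} is proved.

\emph{Step 3: a rough bound.} By \eqref{sub}, the positive part $G_+$ is subharmonic in $\{|z|<2R\}$. By Lemma~\ref{lem:macro} and \eqref{chi-growth}, $\Phi(\theta z)/\theta\to0$ locally uniformly on $\Hp$. Together with $\int_\R|\partial_y\Phi(x+iy)|dx\le2\pi\theta$, this gives
\[
 \sup_{1\le y\le2R+1}\int_{-2R}^{2R}|\Phi(x+iy)|\,dx=o(\theta^2).
\]
Also, \eqref{smear} implies $\int_\R(U^{q_1}(\hat z)-U^{\tilde q}(z))_+dx\le4\pi\theta$ for each $y$. Since $h\ge0$, the area integral of $G_+$ over $\{|z|<2R\}$ is $o(\theta^3)$. The sub-mean value inequality yields $\sup_{|z|\le R}G_+=o(\theta)$.

\emph{Step 4: conclusion.} Let $g(z)=\eps(2|y|+(x^2-y^2)/R)$. Then $\nabla^2g=4\eps\,dx|_\R$, and $\eps|z|^2/R\le g\le3\eps|z|$ for $|z|\le R$. By \eqref{sub}, $(G-g)_+$ is subharmonic in $\{|z|<R\}$. By Step 3, it vanishes on the boundary for large $N$. Therefore $G(z)\le3\eps|z|$ for $|z|\le R$.

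For $y\ge3$ we have $G_1(z-i)=\Phi(z)-h(z)$. By \eqref{smear}, we also have
\[
 G_2(z-3i)\ge-\Phi(z)-\big(U^\mu(z)-U^\mu(z-2i)\big)-h(z-2i).
\]
The difference in parentheses is at most $6\pi P\mu(z)$. Bounding $h$ by means of \eqref{b} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main-result}(i)}\label{sec:proof-i}
In the regime (I) we prove the following stronger statement.

\begin{theorem}\label{thm:density}
Let $E$ be regular, with density $\varrho$. In the regime {\rm(I)}, the sequence $P\rho_N(E+i/\theta)$ is bounded, and for every $S>0$,
\[
 \sup_{0<s\le S/\theta}\frac1{2s}\int_{E-s}^{E+s}|\rho_N(x)-\varrho|^2dx\to0.
\]
\end{theorem}
\begin{proof}
We keep the normalization $E=0$, $\varrho=1$.

\emph{Step 1: a priori bounds.} Since $4r\le R$ for large $N$, Harnack's inequality and Proposition~\ref{prop:barrier} give
\[
 \pi r\big(\tfrac14Pq(ir)-D_0\big)\le\Phi(4ir)-\Phi(3ir)\le C(1+D_0)r.
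\]
Thus $Pq(ir)\le C'(1+D_0)$ with an absolute constant $C'\ge1$. Fix $D>C'(1+D_0)$. If $r>1$, minimality would force $Pq(ir)=D$. Hence $r=1$ for large $N$. This proves the first assertion, and also
\begin{equation}\label{mass}
 q([-s,s])\le2\pi Ds\qquad(s\ge1).
\end{equation}
By \eqref{lebesgue}, $P\mu\to1$ locally uniformly on $\Hp$. Letting $N\to\infty$ and then $\eps\to0$ in Proposition~\ref{prop:barrier}, we get
\begin{equation}\label{Phi-bounded}
 \limsup_{N\to\infty}|\Phi(z)|\le C\quad\text{locally uniformly in }\{y\ge3\}.
\end{equation}
As $\partial_y\Phi=\pi P(q-\mu)$, the functions $\Phi$ are locally bounded on all of $\Hp$, uniformly in $N$.

\emph{Step 2: the irregular part of $\mu$.} We claim that
\begin{equation}\label{spikes}
 \sup_{0<s\le S}\frac1{2s}\int_{-s}^s\big(e^{2k*\omega}-1\big)dx\to0.
\end{equation}
By \eqref{lebesgue}, $k*\omega(0)=\pi\int_0^1P\omega(iy)dy\to0$, and $n=\omega([-2s,2s])$ is $o(1)s$ uniformly in $s\le S$. For $|x|\le s$ and $|t|>2s$ we have $k(x-t)\le4k(t)$. On $[-2s,2s]$ we apply Jensen's inequality to the probability measure $\omega/n$, if $n>0$. This gives
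\[
 \frac1{2s}\int_{-s}^se^{2k*\omega}dx\le e^{8k*\omega(0)}\,\frac1s\int_0^s(1+t^{-2})^ndt\le e^{8k*\omega(0)}\frac{(1+s^{-2})^n}{1-2n}.
\]
The right side tends to $1$ uniformly in $s\le S$, which proves \eqref{spikes}.

\emph{Step 3: compactness.} By \eqref{q-Theta}, \eqref{down}, \eqref{chi-growth} and the first two steps, $q$ is bounded in $L^2_{\rm loc}$. Combined with \eqref{mass}, this has two consequences. First, $\norm{\ell_{x,i}}_{L^2(q)}$ is locally bounded in $x$, so $\chi\to0$ locally uniformly on $\R$ by \eqref{chi}. Second, the functions $k*q$ are locally bounded and equicontinuous. The same is then true of
\[
 v_N(x)=\Phi(x+i)-k*q(x)+\pi.
\]
Since $\Phi(x)=v_N(x)+k*\mu(x)-\pi$, we have
\begin{equation}\label{Theta-v}
 |\Theta-v_N|\le k*\omega+o(1)\quad\text{locally uniformly on }\R.
\end{equation}
Furthermore, uniformly in $s\le S$,
\begin{equation}\label{holes}
 \big|[-s,s]\setminus\supp\mu\big|\le\omega([-s,s])=o(1)s.
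\end{equation}

\emph{Step 4: the limit.} Take a subsequence along which $\Phi\to\Phi_\infty$ on $\Hp$ and $v_N\to v$ on $\R$, locally uniformly. By \eqref{q-Theta} and \eqref{spikes}--\eqref{holes}, $q\to e^v$ in $L^2_{\rm loc}$. The tails are controlled by \eqref{mass}, so
\[
 \partial_y\Phi_\infty=\pi P(e^v-1),\qquad v(x)=\Phi_\infty(x+i)-k*e^v(x)+\pi=\lim_{y\to0}\Phi_\infty(x+iy).
\]
From \eqref{Phi-bounded} and $\partial_y\Phi_\infty\ge-\pi$, we see that $v$ is bounded above. Then $\partial_y\Phi_\infty$ is bounded. Hence the harmonic function $\Phi_\infty$ is bounded on $\Hp$, and $\Phi_\infty=Pv$.

Let $a=\sup e^v$ and $\psi(u)=u-(e^u-1)/a$, which is increasing for $u\le\log a$. Integrating $-\partial_y(e^{-\pi ay}\Phi_\infty)$ over $y>0$ gives
\[
 v(x)=\int_0^\infty\pi a\,e^{-\pi ay}\,P(\psi\circ v)(x+iy)\,dy.
\]
So $\sup v\le\psi(\sup v)$ and $\inf v\ge\psi(\inf v)$, which means that $\sup v\le0\le\inf v$. Thus $v=0$, and $v_N\to0$ locally uniformly along the full sequence. Using \eqref{q-Theta} and \eqref{spikes}--\eqref{holes} once more, we obtain $\sup_{s\le S}\frac1{2s}\int_{-s}^s|q-1|^2\to0$.
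\end{proof}

Theorem~\ref{main-result}(i) in the regime (I) follows by taking $s=L/N$ for fixed $L$, and by letting $s\to0$.

In the regime (H), we have $\rho_N=Fe^{-V}/N$, and \eqref{jensen} gives
\[
 |\log F(x)-\log F(x')|\le2\beta N\bra{\rho_N,|\ell_{x,x'}|}.
\]
By Theorem~\ref{thm:known}(i), the functions $\log F$ are therefore equicontinuous on compact sets. If $c>0$, the convergence $\rho_N\to\rho_c$ is thus locally uniform. If $c=0$, then $F(x)/F(0)\to1$ locally uniformly, and tightness gives the same conclusion. This completes the proof of Theorem~\ref{main-result}(i).

Put $s_*=L_*/N=1/(1+\beta N)$. In both regimes, the above shows that there is a constant $C$ such that for large $N$ and $0<s\le2s_*$,
\begin{equation}\label{D}
 \int_{|x-E|\le s}\rho_N^2\le Cs,\qquad\int_{s/2\le|x-E|\le s}\rho_N\ge\frac sC,\qquad P\rho_N(E+is_*)\le C.
\end{equation}

\section{Poisson statistics}
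The remaining parts of Theorem~\ref{main-result} rest on a non-asymptotic estimate for general weights. We use the Hellinger distance, $d_H(\Prob,\Prob')^2=\int(\sqrt{d\Prob}-\sqrt{d\Prob'})^2$. Recall that $d_{TV}\le d_H\le\sqrt{2d_{TV}}$, and that $d_H^2$ is at most the relative entropy. In this section $x$ and $y$ denote points of $\C$.

\begin{theorem}\label{thm:poisson}
Consider the ensemble with any weight, any $N\ge1$ and $0<\beta\le2$. Let $I,J$ be disjoint Borel sets with $m=\Lambda(I)>0$ and $M=\Lambda(J)>0$, whose union has finite diameter $d$. Put
\[
 \sigma_I=\frac{\Lambda|_I}m,\qquad\sigma_J=\frac{\Lambda|_J}M,\qquad\bar\sigma=\frac{\sigma_I+\sigma_J}2,\qquad W(x,y)=\Big(\frac d{|x-y|}\Big)^\beta-1.
\]
Then the Hellinger distance between $\sum_{\lambda_i\in I}\delta_{\lambda_i}$ and the Poisson process with mean measure $\Lambda|_I$ is at most
\[
 C(m+\sqrt m)\Big(\frac1M+\norm W_{L^2(\bar\sigma\otimes\bar\sigma)}\Big),
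\]
where $C$ is an absolute constant.
\end{theorem}

The proof has two ingredients. A second positivity property, opposite in direction to Proposition~\ref{prop:K}(i), forces $K$ to be small. Then we reveal the particles in $I$ at random times. The conditional law is always a beta ensemble, so each revealed particle changes the conditional density only slightly. This revealing process is a continuous analogue of the negative-fields localization of Chen and Eldan \cite{CE}.

\subsection{An upper bound for the kernel}
For $N\ge2$, let $p_x(\lambda)=\prod_{i=1}^{N-2}|x-\lambda_i|^\beta$ and
\begin{equation}\label{H}
 H(x,y)=\frac{d^\beta N(N-1)}{ZF(x)F(y)}\int p_x\,p_y\,|\Delta|^\beta\,dw^{\otimes(N-2)}.
\end{equation}
For $N=1$, let $H=0$. The kernel $H$ is continuous and positive semi-definite. Off the diagonal, $H=(1-K)(1+W)$. Hence on $I\cup J$,
\begin{equation}\label{HKB}
 H=1-K+B,\qquad0\le B\le2W,
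\end{equation}
with a continuous kernel $B$. Let $W\bar\sigma(x)=W[\delta_x,\bar\sigma]$, and define
\[
 \Gamma(x,y)=1/M+W(x,y)+W\bar\sigma(x)+W\bar\sigma(y)+W[\bar\sigma].
\]

\begin{lemma}\label{lem:HS}
Let $K'$ be the kernel of an ensemble with the same $\beta$, but with any weight and any number of particles. Suppose that $K'[\sigma]\le4/M$ for some probability measure $\sigma\le4\bar\sigma$. Then for every finite positive measure $\nu$ on $I$,
\[
 \norm{K'}_{L^2(\nu\otimes\nu)}\le C\norm\Gamma_{L^2(\nu\otimes\nu)}.
\]
\end{lemma}
\begin{proof}
Let $H',B'$ be the kernels in \eqref{HKB} for this ensemble. For a signed measure $\alpha_0$ on $I\cup J$ of total mass zero, $K'[\alpha_0]=B'[\alpha_0]-H'[\alpha_0]\le B'[\alpha_0]$. So for a signed measure $\alpha$ of total mass $a$,
\[
 0\le K'[\alpha]\le2K'[\alpha-a\sigma]+2a^2K'[\sigma]\le2B'[\alpha-a\sigma]+8a^2/M=\Gamma'[\alpha],
\]
where $\Gamma'(x,y)=2B'[\delta_x-\sigma,\delta_y-\sigma]+8/M$. Thus $0\le K'\le\Gamma'$ as operators on $L^2(\nu)$, and their Hilbert--Schmidt norms are ordered in the same way. Finally, $|\Gamma'|\le C\Gamma$ pointwise.
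\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
Give the particles independent marks, uniform on $[0,1]$. Let $\eta_t$ be the configuration of those particles in $I$ whose marks are at most $t$. We work on $0\le t\le T$, with $T<1$ fixed.

Given the history up to time $t$, with $\eta_t=\{y_1,\dots,y_n\}$, the other particles form the ensemble with $N-n$ particles and weight $(1-t\one_I)\prod_j|\cdot-y_j|^\beta w$. Denote its kernel by $K_t$ and its mean measure by $\Lambda_t=(1-t\one_I)a_t\Lambda$. If $n=N$, put $a_t=0$ and $K_t=1$. Then $a_0=1$, and $\eta_t$ gains a point $y\in I$ at the rate $a_t(y)\Lambda(dy)$. Write $A_t=\int_Ia_td\Lambda\le N/(1-T)$ for the total rate.

Define $F_t$ by \eqref{F}, with $(1-t\one_I)w$ in place of $w$ and the same $Z$. Then
\[
 a_t(x)=\frac{F_t(\eta_t,x)}{F_t(\eta_t)F(x)},\qquad\partial_tF_t(\eta)=-\int_IF_t(\eta,y)\,w(dy).
\]
It follows that $a_t(x)$ is multiplied by $1-K_t(x,y)\in[0,2]$ when $y$ is added, and that between jumps
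\[
 \partial_ta_t(x)=a_t(x)\int_IK_t(x,y)a_t(y)\Lambda(dy).
\]
There are at most $N$ jumps. So $a_t(x)$ is a martingale, bounded uniformly in $x$ and $t\le T$. For the functions $\phi$ used below, the drift of $\phi(a_t(x))$ is
\begin{equation}\label{drift}
 \int_I\big[\phi(u(1-K))-\phi(u)+\phi'(u)uK\big]\,a_t(y)\Lambda(dy),\qquad u=a_t(x),\quad K=K_t(x,y),
\end{equation}
where the bracket is zero if $u=0$.

\emph{Step 1: second moments.} By Proposition~\ref{prop:K}(ii), $\bra{\Lambda_t,K_t(x,\cdot)^2}\le1$. So the drift of $a_t(x)^2$ is at most $a_t(x)^2/(1-t)$. Gronwall's lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{second}
 \Ex[a_t(x)a_t(y)]\le\frac1{1-t},\qquad\Ex[A_t^2]\le\frac{m^2}{1-t}.
\end{equation}

\emph{Step 2: the set $J$ stays populated.} Let $\phi(u)=(1-u)_+^2$ and $S_t=\int_J\phi(a_t)d\Lambda$. Considering $u\le1$ and $u>1$ separately, we see that the bracket in \eqref{drift} lies in $[0,uK^2]$, and that
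\[
 \big|\sqrt{\phi(u(1-K))}-\sqrt{\phi(u)}\big|^2\le uK^2.
\]
Moreover $\int_JK_t(\cdot,y)^2a_t\,d\Lambda\le1$, because $\Lambda_t=a_t\Lambda$ on $J$. Hence $S_t$ is a submartingale with drift at most $A_t$, and the jumps of $\sqrt{S_t}$ have size at most $1$. The drift of $S_t^2$ is then at most
\[
 \big(2S_t+(2\sqrt{S_t}+1)^2\big)A_t\le(10S_t+2)A_t.
\]
By \eqref{second} and $\Ex[A_t]=m$, we get $\Ex[S_T^2]\le20m\,\Ex[S_T^2]^{1/2}+2m$. Let $\tau=T\wedge\inf\{t:S_t\ge M/8\}$. Doob's inequality gives
\begin{equation}\label{stop}
 \Prob(\tau<T)\le C(m^2+m)/M^2.
\end{equation}

For $t<\tau$, the set $J_t=\{x\in J:a_t(x)\ge1/2\}$ satisfies $\Lambda(J_t)\ge M-4S_t\ge M/2$. The probability measure $\sigma=\Lambda|_{J_t}/\Lambda(J_t)$ is thus at most $4\bar\sigma$. By Proposition~\ref{prop:K}(ii),
\[
 K_t[\sigma]\le\Lambda(J_t)^{-2}\int_{J_t}a_t^{-1}d\Lambda\le4/M.
\]
So Lemma~\ref{lem:HS} applies to $K_t$ for all $t<\tau$.

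\emph{Step 3: entropy.} Now let $\phi(u)=u\log u-u+1\ge0$ and $Y_t=\int_I\phi(a_t)d\Lambda$. The bracket in \eqref{drift} equals $u\,\phi(1-K)\le uK^2$. We apply Lemma~\ref{lem:HS} with $\nu=a_s\Lambda|_I$, and then \eqref{second}. Since $\Gamma$ is deterministic, this yields
\[
 \Ex[Y_{t\wedge\tau}]\le C\int_0^t\iint_{I^2}\Gamma(x,y)^2\,\Ex[a_s(x)a_s(y)]\,\Lambda(dx)\Lambda(dy)\,ds\le C\gamma^2\log\frac1{1-t},
\]
where $\gamma=m(1/M+\norm W_{L^2(\bar\sigma\otimes\bar\sigma)})$.

Let $\eta'$ agree with $\eta$ up to time $\tau$ and gain points at the rate $\Lambda|_I$ afterwards. We use the likelihood formula for marked point processes \cite[Chapter VIII]{Bremaud}. It shows that a process with bounded rate $a'_t(x)\Lambda(dx)dt$ on $[0,T]\times I$ has entropy $\Ex\int_0^T\int_I\phi(a'_t)\,d\Lambda\,dt$ relative to the Poisson process with rate $\Lambda(dx)dt$. For $\eta'$ this entropy is
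\[
 \Ex\int_0^\tau Y_t\,dt\le\int_0^T\Ex[Y_{t\wedge\tau}]\,dt\le C\gamma^2.
\]
Hence $\eta_T$ is within Hellinger distance $C\gamma+\sqrt{2\Prob(\tau<T)}$ of the Poisson process with mean measure $T\Lambda|_I$. It remains to use \eqref{stop} and let $T\to1$. \qed

\subsection{Proof of Theorem~\ref{main-result}(ii) and (iii)}
Let $N$ be large, so that \eqref{D} holds and $\beta\le1/16$. Constants may now depend on the constant in \eqref{D}. For $1\le L\le L_*/2$, take
\[
 I=[E-L/N,E+L/N],\qquad J=[E-s_*,E+s_*]\setminus I,
\]
so that $d=2s_*$. By \eqref{D}, $m$ is comparable to $L$ and $M$ is comparable to $L_*$. Put
\[
 \delta_L=L/N+\beta L\log(L_*/L).
\]

\emph{Step 1: the upper bound.} By \eqref{D}, the densities of $\sigma_I$ and $\sigma_J$ with respect to the uniform distributions on $I$ and on $I\cup J$ are bounded in $L^2$. By the Cauchy--Schwarz inequality, the $L^2$ norms of $W$ below are therefore bounded by $L^4$ norms under these uniform distributions. We have $W\le\beta u^\beta\log u$ with $u=d/|x-y|$, and $(L_*/L)^\beta\le\beta^{-\beta}\le C$. Hence
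\begin{equation}\label{W}
 \norm W_{L^2(\sigma_I\otimes\sigma_I)}\le C\beta\log(L_*/L),\qquad\norm W_{L^2(\bar\sigma\otimes\sigma_J)}\le C\beta.
\end{equation}
Since $1/M\le C(\beta+1/N)$, Theorem~\ref{thm:poisson} gives
\begin{equation}\label{upper}
 d_N(L)\le d_H\le C\delta_L,
\end{equation}
where $d_H$ is the Hellinger distance between the two laws that define $d_N(L)$.

For fixed $L$ we have $\delta_L\to0$. The total variation distance between two Poisson processes is at most the $L^1$ distance between their densities. So part (ii) follows from \eqref{upper} and part (i).

\emph{Step 2: a reverse Cauchy--Schwarz inequality.} Let $x,y\in I\cup J$. Let $\Ex^{x,y}$ refer to the ensemble of $N-2$ particles with weight $|x-\cdot|^\beta|y-\cdot|^\beta w$. Its mean measure is at most $4\Lambda$, by two applications of Proposition~\ref{prop:K}(i). By \eqref{H} and Proposition~\ref{prop:K}(iii),
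\[
 \frac{H(x,x)H(y,y)}{H(x,y)^2}=\Ex^{x,y}\Big[\frac{p_x}{p_y}\Big]\,\Ex^{x,y}\Big[\frac{p_y}{p_x}\Big]\le\exp\big(8\bra{\Lambda,\cosh(\beta\ell_{x,y})-1}\big).
\]
For $|t-E|\le2s_*$, the function $\cosh(\beta\ell_{x,y}(t))-1$ is at most
\[
 C\beta^2e^{|\ell_{x,y}(t)|/8}\le C\beta^2\big(s_*/\min\{|x-t|,|y-t|\}\big)^{1/8}.
\]
For $|t-E|>2s_*$, it is at most $C\beta^2s_*^2/(t-E)^2$. By \eqref{D}, its integral against $\Lambda$ is at most $C\beta^2Ns_*\le C\beta$. Therefore
\[
 e^{-C\beta}\sqrt{H(x,x)H(y,y)}\le H(x,y)\le\sqrt{H(x,x)H(y,y)},
\]
and integration gives
\begin{equation}\label{reverse}
 H[\sigma_I]\,H[\sigma_J]\le e^{C\beta}H[\sigma_I,\sigma_J]^2.
\end{equation}

\emph{Step 3: the number variance.} Let $\kappa=K[\sigma_I]$. By Proposition~\ref{prop:K}, $\kappa\ge1/N$ and $K[\sigma_J]\le1/M$. From $H=(1-K)(1+W)$, \eqref{HKB} and \eqref{W}, we get
\begin{gather*}
 H[\sigma_I]\ge(L_*/L)^\beta(1-\kappa),\qquad H[\sigma_J]\ge1-1/M,\\
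 H[\sigma_I,\sigma_J]\le1+\sqrt{\kappa/M}+C\beta.
\end{gather*}
If $\kappa\le1/2$, taking logarithms in \eqref{reverse} yields
\[
 \beta\log(L_*/L)\le C(\kappa+1/M+\beta)\le C(\kappa+\beta).
\]
The same bound holds if $\kappa>1/2$, since its left side is at most $1$. Thus there is a constant $c_0\in(0,1/2)$ such that
\begin{equation}\label{deficit}
 m\kappa\ge\delta_L/C\qquad(1\le L\le c_0L_*).
\end{equation}

\emph{Step 4: the lower bound.} Let $X=(n_I-m)/\sqrt m$, where $n_I$ is the number of points in $I$. Let $\Ex'$ denote the Poisson expectation. Then $\Ex'[X^2]-\Ex[X^2]=m\kappa$. Since $m\ge1/C$, Proposition~\ref{prop:K}(iii) gives $\Ex[e^{\pm X}]\le\Ex'[e^{\pm X}]\le C$. For $a>0$, write $X^2=\min\{X^2,a\}+f$, where $0\le f\le X^4/a$. By the Cauchy--Schwarz inequality and \eqref{upper},
\[
 m\kappa\le a\,d_N(L)+d_H\big(2\Ex[f^2]+2\Ex'[f^2]\big)^{1/2}\le a\,d_N(L)+C\delta_L/a.
\]
Choosing for $a$ a large constant and using \eqref{deficit}, we obtain $d_N(L)\ge\delta_L/C$ for $1\le L\le c_0L_*$.

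Finally, $d_N$ is non-decreasing, $\delta_{c_0L_*}\ge c_0\log2$, and $\delta_L\le1$ for $L\le L_*/2$. So $d_N(L)\ge1/C$ for all $L\ge c_0L_*$, and the lower bound extends to $L\le L_*/2$. The last assertion of (iii) follows from this and from
\[
 (L/L_*)\log2\le\delta_L\le(L/L_*)\big(1+\log(L_*/L)\big)\qquad(L\le L_*/2).
\]
Theorem~\ref{main-result} is proved. \qed

\begin{remark}
\begin{itemize}
 \item[(i)] The rate in Theorem~\ref{main-result}(iii) refers to the Poisson process with the exact mean measure. No rate is claimed for the convergence of $\rho_N$ to $\varrho$.
 \item[(ii)] Theorem~\ref{thm:poisson} also applies to planar Coulomb gases, to potentials depending on $N$, and to windows at the edge. There it reduces the Poisson approximation to estimates on the first marginal, which we do not prove here.
\end{itemize}
\end{remark}

\end{document}
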